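\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\caL}{\mathcal L}
\newcommand{\caZ}{\mathcal Z}
\newcommand{\qhyp}[3]{\,{}_2\varphi_1\!\left(\genfrac{}{}{0pt}{}{#1}{#2}\,;#3\right)}

\title{A short proof of the $q$-orthogonal dualities\\ for asymmetric particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carinci, Franceschini and Groenevelt showed that nested products of $q$-Krawtchouk and $q$-Meixner polynomials are orthogonal self-duality functions for the exclusion process ASEP$(q,\theta)$ and the inclusion process ASIP$(q,\theta)$. We give one elementary, self-contained proof for both models. Two contiguous relations for the one-site polynomials telescope along the lattice, and they turn the addition or removal of a particle into a rescaling of the free parameter of the duality function. Self-duality follows because each bond generator becomes a difference operator in this parameter, with coefficients symmetric in the two configurations. Orthogonality and the norms follow because the same relations give a first-order recursion for the scalar products. The proof uses no quantum algebra, no known duality, no summation or transformation formula, and no one-variable orthogonality relation.
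\end{abstract}

\section{Introduction}

This paper concerns two reversible particle systems with asymmetric jumps on a finite chain, both introduced by Carinci, Giardin\`a, Redig and Sasamoto. In the exclusion process ASEP$(q,\theta)$ of \cite{CGRS} a site holds at most $\theta$ particles. In the inclusion process ASIP$(q,\theta)$ of \cite{CGRS1} the occupation numbers are unbounded and the particles attract each other. Both models were built from the quantum algebra $\mathcal U_q(\mathfrak{sl}_2)$, which provides them with \emph{triangular} self-duality functions of the kind found by Sch\"utz \cite{Sch} for the standard ASEP.

A self-duality expresses certain expectations for a large system through the motion of a few dual particles. If the duality functions are also orthogonal for a reversible measure, one can expand observables in them and compute stationary space-time correlations, see e.g.\ \cite{ACR}. Orthogonal dualities for symmetric systems were obtained in \cite{FG,RS,CFGGR}. The asymmetric case is due to Carinci, Franceschini and Groenevelt \cite{CFG}. Their main result is that nested products of $q$-Krawtchouk polynomials (for exclusion) and of $q$-Meixner polynomials (for inclusion) are orthogonal self-duality functions, with explicit norms.

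The proof in \cite{CFG} takes the triangular dualities of \cite{CGRS,CGRS1} as input, establishes an inversion relation between them, and evaluates two nested scalar products. The second evaluation needs Heine's transformation and a reversal of series. It diverges for the inclusion process, where orthogonality is deduced separately from that of the one-variable $q$-Meixner polynomials. Later proofs obtain the result as part of a larger theory. Franceschini, Kuan and Zhou \cite{FKZ} treat multi-species exclusion by constructing unitary symmetries from the $*$-bialgebra structure of quantum groups. Groenevelt and Wagenaar \cite{GW} and Wagenaar \cite{W} use representation theory to construct dynamic versions of the two processes, with $q$-Racah and Askey--Wilson dualities, and recover the dualities of \cite{CFG} as limits.

Here we prove the result of \cite{CFG} directly from the jump rates, for both processes at once. The duality function has a free parameter, and we let this parameter vary. Two operators $A^-$ and $A^+$, which remove and add one particle, turn out to act on the duality function by rescaling the parameter. These \emph{ladder relations} are two telescoping sums, and both halves of the theorem follow from them. On two sites the generator is essentially $A^+A^-$, which gives self-duality. The operators $A^+$ and $A^-$ are essentially adjoint, which gives a recursion for the scalar products. The recursion leads to a limit in which at most one configuration contributes.

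Several ingredients have precedents. The operators $A^\pm$ and the factorization of the bond generator are a coordinate form of the Casimir construction in \cite{CGRS,CGRS1}; we check the factorization by reading off two coefficients. The one-site identities are contiguous relations of the classical kind going back to Heine, see \cite[Chapter 1]{GR}. For symmetric systems, duality was derived from structure relations of the one-site polynomials in \cite{FG}. A reduction to two sites by a shift of the parameter is used for the type D ASEP in \cite{BBKLUZ,K}. Computing norms by iterating adjoint shift operators is a standard method in one variable, see e.g.\ \cite{KM}. Finally, the limit we use is the one in which the duality function becomes triangular \cite[Remark 6.3]{CFG}. What we add is the pair of ladder relations in the free parameter, and the observation that they suffice for the whole theorem. None of the cited results is assumed in the proofs.

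\subsection{Organization of the paper}
Section \ref{sec:models} defines the processes and their measures, and Section \ref{sec:main} states the two theorems. The ladder relations are derived in Section \ref{sec:ladder}. We deduce self-duality in Section \ref{sec:dual} and orthogonality in Section \ref{sec:orth}. The Appendix contains a routine convergence estimate for the inclusion process.

\section{The models}\label{sec:models}

As in \cite{CFG}, a sign $\sigma$ distinguishes the two models. With $\N=\{0,1,2,\dots\}$, the parameter $\theta$ and the set $S$ of occupation numbers are
\[
\begin{array}{llll}
\text{ASEP}(q,\theta): & \sigma=-1, & \theta\in\{1,2,\dots\}, & S=\{0,\dots,\theta\},\\[2pt]
\text{ASIP}(q,\theta): & \sigma=+1, & \theta\in(0,\infty), & S=\N.
\end{array}
\]
The lattice is $\Lambda_L=\{1,\dots,L\}$ and the state space is $\Omega_L=S^L$.

\subsection{Notation}
Fix $q\in(0,1)$. We abbreviate
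\[
\tau:=q^2,\qquad b:=q^{2\sigma\theta},\qquad \{a\}_r:=\frac{1-r^a}{1-r},\qquad
(a)_k:=\prod_{0\le j<k}(1-a\tau^j)\quad (k\in\N\cup\{\infty\}).
\]
Note that $(b)_k\neq0$ for $k\in S$. The particle-mass functions of $x\in\Omega_L$ are
\[
N_i^-(x):=\sum_{j\le i}x_j,\qquad N_i^+(x):=\sum_{j\ge i}x_j,\qquad N(x):=\sum_{j}x_j,
\]
where empty sums are zero. We write $\delta_i$ for the configuration with a single particle at $i$, and $x^{i,j}:=x-\delta_i+\delta_j$. For a signed measure $w$ on $\Omega_L$ we put $\langle u,v\rangle_w:=\sum_x u(x)v(x)w(x)$.

\subsection{The ASEP$(q,\theta)$ and the ASIP$(q,\theta)$}

\begin{definition}
The ASEP$(q,\theta)$ and the ASIP$(q,\theta)$ are the Markov processes on $\Omega_L$ generated by $\caL=\sum_{i=1}^{L-1}\caL_{i,i+1}$, where
\begin{align*}
[\caL_{i,i+1}h](x):={}&q^{\sigma(2\theta-1)}\{x_i\}_{q^2}\{\theta+\sigma x_{i+1}\}_{q^{-2\sigma}}\,[h(x^{i,i+1})-h(x)]\\
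&+q^{-\sigma(2\theta-1)}\{x_{i+1}\}_{q^{-2}}\{\theta+\sigma x_i\}_{q^{2\sigma}}\,[h(x^{i+1,i})-h(x)].
\end{align*}
\end{definition}

With $\kappa:=\sigma q\,b^{-1}(1-\tau)^{-2}$, the rates of the right and the left jump are, respectively,
\begin{equation}\label{rates}
\kappa\, b\,\tau^{-x_{i+1}}(1-\tau^{x_i})(1-b\tau^{x_{i+1}})
\qquad\text{and}\qquad
\kappa\,\tau^{1-x_{i+1}}(1-b\tau^{x_i})(1-\tau^{x_{i+1}}).
\end{equation}
The dynamics conserves $N(x)$, so every trajectory stays in a finite set.

\subsection{Reversible signed measures}
For $\alpha\in\R\setminus\{0\}$ we set
\[
\gamma:=\sigma\alpha q^{1+\sigma\theta},\qquad\qquad
\nu(x):=\prod_{i=1}^L\frac{(b)_{x_i}}{(\tau)_{x_i}}\,b^{(i-1)x_i}.
\]
In this notation the reversible product measure of \cite{CGRS,CGRS1,CFG} is
\[
\mu_\alpha(x)=\prod_{i=1}^L(\sigma q^{1-\sigma\theta})^{x_i}\,\frac{(b)_{x_i}}{(\tau)_{x_i}}\,\alpha^{x_i}q^{2\sigma\theta i x_i}=\gamma^{N(x)}\nu(x).
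\]
Detailed balance can be read off from \eqref{rates}, and it survives multiplication by a function of $N(x)$. The weight that enters the theorems is
\begin{equation}\label{w}
w_\alpha(x):=\nu(x)\,\gamma^{N(x)}\,\tau^{\binom{N(x)}2}\,(-\gamma b^L\tau^{N(x)})_\infty .
\end{equation}
It is positive if $\sigma=-1$ and $0<\alpha<q^{(2L+1)\theta-1}$, and also if $\sigma=+1$ and $\alpha>0$. For these $\alpha$ we put $\caZ_\alpha:=\sum_xw_\alpha(x)$ and
\begin{equation}\label{omega}
\omega_\alpha(x):=\frac{w_\alpha(x)}{\caZ_\alpha},\qquad
g_\alpha(x):=\frac{\tau^{N(x)(N(x)-1)}}{\caZ_\alpha^2}\,(-\gamma b^L\tau^{N(x)})_\infty\,(-\gamma\tau^{-N(x)})_\infty .
\end{equation}
These are the reversible probability measure $\omega_{\alpha,\sigma}$ and the function $g_{\alpha,\sigma}$ of \cite{CFG}.

\section{Main results}\label{sec:main}

\begin{definition}
A Markov process on $\Omega_L$ is \emph{self-dual} with self-duality function $D$ if two copies $x(t)$ and $n(t)$, started from $x$ and $n$, satisfy
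\[
\E_x[D(x(t),n)]=\E_n[D(x,n(t))]\qquad\text{for all }x,n\in\Omega_L,\ t\ge0.
\]
\end{definition}

The duality functions are built from the terminating series
\[
\qhyp{\tau^{-j},\tau^{-\ell}}{d}{\tau,s}:=\sum_{k=0}^{\min(j,\ell)}\frac{(\tau^{-j})_k(\tau^{-\ell})_k}{(d)_k(\tau)_k}\,s^k .
\]
The next two statements are Theorems 3.2 and 3.4 of \cite{CFG}.

\subsection*{Orthogonal polynomial dualities for ASEP$(q,\theta)$}
The (quantum) $q$-Krawtchouk polynomials are
\[
K_\ell(\tau^{-j};p,\theta;\tau):=\qhyp{\tau^{-j},\tau^{-\ell}}{\tau^{-\theta}}{\tau,p\tau^{\ell+1}}.
\]

\begin{theorem}\label{thm:asep}
Let $\sigma=-1$ and $0<\alpha<q^{(2L+1)\theta-1}$. Then
\[
D_\alpha(x,n):=\prod_{i=1}^LK_{n_i}(q^{-2x_i};p_i,\theta;q^2),\qquad
p_i:=\alpha^{-1}q^{-2(N^-_{i-1}(x)-N^+_{i+1}(n))+\theta(2i-1)-1},
\]
is a self-duality function for \textup{ASEP}$(q,\theta)$, and for all $n,m\in\Omega_L$
\begin{equation}\label{orth}
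\langle D_\alpha(\cdot,n),D_\alpha(\cdot,m)\rangle_{\omega_\alpha}=\delta_{n,m}\,\frac{g_\alpha(n)}{\omega_\alpha(n)}.
\end{equation}
\end{theorem}

\subsection*{Orthogonal polynomial dualities for ASIP$(q,\theta)$}
The $q$-Meixner polynomials are
\[
M_\ell(\tau^{-j};d,c;\tau):=\qhyp{\tau^{-j},\tau^{-\ell}}{d\tau}{\tau,-\frac{\tau^{\ell+1}}{c}}.
\]

\begin{theorem}\label{thm:asip}
Let $\sigma=+1$ and $\alpha>0$. Then
\[
D_\alpha(x,n):=\prod_{i=1}^LM_{n_i}(q^{-2x_i};q^{2(\theta-1)},c_i;q^2),\qquad
c_i:=\alpha\, q^{2(N^-_{i-1}(x)-N^+_{i+1}(n))+\theta(2i-1)+1},
\]
is a self-duality function for \textup{ASIP}$(q,\theta)$, and \eqref{orth} holds for all $n,m\in\Omega_L$.
\end{theorem}

\begin{remark}
The conditions on $\alpha$ only serve to make $\omega_\alpha$ a probability measure. We prove self-duality, and the unnormalized form \eqref{final} of \eqref{orth}, for every real $\alpha\ne0$.
\end{remark}

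\section{Construction of the ladder relations}\label{sec:ladder}

From now on the two models are treated together.

\subsection{A symmetric form of the duality function}
For $j\in\Z$ and $\ell\in S$ define the one-site polynomial
\[
f(j,\ell;s):=\sum_{k=0}^{\ell}\frac{(\tau^{-j})_k(\tau^{-\ell})_k}{(b)_k(\tau)_k}\,s^k .
\]
If $j\in S$, the terms with $k>j$ vanish, so $f(j,\ell;s)=f(\ell,j;s)$. For $s\in\R$ and $x,n\in\Omega_L$ let
\begin{equation}\label{F}
F_s(x,n):=\prod_{i=1}^Lf(x_i,n_i;s_{i-1}),\qquad s_i:=s\,b^{-i}\,\tau^{-N_i^-(x)-N_i^-(n)} .
\end{equation}
Clearly $F_s(x,n)=F_s(n,x)$.

Both $-1/p_i$ in Theorem \ref{thm:asep} and $c_i$ in Theorem \ref{thm:asip} are equal to $\gamma b^{i-1}\tau^{N^-_{i-1}(x)-N^+_{i+1}(n)}$. Since $n_i+N^+_{i+1}(n)=N(n)-N^-_{i-1}(n)$, in both theorems we have
\begin{equation}\label{DF}
D_\alpha(x,n)=F_s(x,n)\qquad\text{with}\qquad s=-\tau^{N(n)+1}/\gamma .
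\end{equation}

\subsection{One-site relations}

\begin{lemma}\label{lem:one}
For $j,\ell\in S$ and $s\in\R$,
\begin{align}
(1-\tau^j)\,f(j-1,\ell;s)&=f(j,\ell;\tau s)-\tau^jf(j,\ell;s),\label{one-}\\
(1-b\tau^j)\,f(j+1,\ell;\tau s)&=(1-s)f(j,\ell;s)-(b\tau^j-s\tau^{-\ell})f(j,\ell;\tau s).\label{one+}
\end{align}
\end{lemma}

\begin{proof}
Put $a=\tau^{-j}$ and compare the coefficients of $s^k$. For \eqref{one-} we need
$(1-1/a)(a\tau)_k=(\tau^k-1/a)(a)_k$, and both sides equal $-(a)_{k+1}/a$.

In \eqref{one+} the constant terms agree, and the two terms in $s^{\ell+1}$ on the right cancel. For $1\le k\le\ell$, take out the common factor $(a)_{k-1}(\tau^{-\ell})_k/\big((b)_k(\tau)_k\big)$. What remains is
\[
\tau^k(1-b/a)(1-a/\tau)=(1-a\tau^{k-1})(1-b\tau^k/a)-(1-b\tau^{k-1})(1-\tau^k),
\]
and both sides expand to $\tau^k-a\tau^{k-1}-b\tau^k/a+b\tau^{k-1}$.
\end{proof}

\subsection{From one site to the lattice}
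For $h:\Omega_L\to\R$ define
\begin{align*}
[A^-h](x)&:=\sum_{i=1}^L\tau^{N^-_{i-1}(x)}(1-\tau^{x_i})\,h(x-\delta_i),\\
[A^+h](x)&:=\sum_{i=1}^Lb^{i-1}\tau^{N^-_{i-1}(x)}(1-b\tau^{x_i})\,h(x+\delta_i).
\end{align*}
If $x\pm\delta_i\notin\Omega_L$, the corresponding coefficient vanishes and the term is read as zero. Operators act on the first argument of $F_s$ and $D_\alpha$ unless we say otherwise. We write
\[
X:=\tau^{N(x)},\qquad Y:=\tau^{N(n)},
\]
and we also regard $X$ as a multiplication operator, so that $A^+X=\tau XA^+$.

\begin{proposition}[Ladder relations]\label{prop:ladder}
For all $s\in\R$,
\begin{align}
A^-F_s&=F_{\tau s}-XF_s,\label{lad-}\\
A^+F_{\tau s}&=(1-s)F_s-(b^LX-s/Y)F_{\tau s}.\label{lad+}
\end{align}
\end{proposition}

\begin{proof}
Fix $x,n$, and write $f_i=f(x_i,n_i;s_{i-1})$ and $\tilde f_i=f(x_i,n_i;\tau s_{i-1})$. Removing a particle at $i$ multiplies $s_i,\dots,s_L$ by $\tau$, and adding one divides them by $\tau$. Hence
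\begin{align*}
F_s(x-\delta_i,n)&=f_1\cdots f_{i-1}\cdot f(x_i-1,n_i;s_{i-1})\cdot\tilde f_{i+1}\cdots\tilde f_L,\\
F_{\tau s}(x+\delta_i,n)&=\tilde f_1\cdots\tilde f_{i-1}\cdot f(x_i+1,n_i;\tau s_{i-1})\cdot f_{i+1}\cdots f_L .
\end{align*}
At site $i$, Lemma \ref{lem:one} reads
\begin{align*}
(1-\tau^{x_i})f(x_i-1,n_i;s_{i-1})&=\tilde f_i-\tau^{x_i}f_i,\\
(1-b\tau^{x_i})f(x_i+1,n_i;\tau s_{i-1})&=(1-s_{i-1})f_i-b\tau^{x_i}(1-s_i)\tilde f_i,
\end{align*}
including the cases where the coefficient on the left is zero. So the $i$-th term of $A^-F_s$ is $U_{i-1}-U_i$ and the $i$-th term of $A^+F_{\tau s}$ is $V_{i-1}-V_i$, where
\[
U_i:=\tau^{N_i^-(x)}f_1\cdots f_i\,\tilde f_{i+1}\cdots\tilde f_L,\qquad
V_i:=b^i\tau^{N_i^-(x)}(1-s_i)\,\tilde f_1\cdots\tilde f_i\,f_{i+1}\cdots f_L .
\]
The sums telescope to $U_0-U_L$ and $V_0-V_L$, which are the right-hand sides of \eqref{lad-} and \eqref{lad+}.
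\end{proof}

\section{Proof of self-duality}\label{sec:dual}

We first show that the generator of a single bond acts on $F_s$ through the parameter $s$.

\begin{proposition}\label{prop:two}
For $L=2$ and all $s\in\R$,
\begin{equation}\label{heine}
\kappa^{-1}\caL_{1,2}F_s=\Big(\tau+b^2-\frac sX-\frac sY\Big)F_s-\Big(b^2-\frac s{XY}\Big)F_{\tau s}-(\tau-s)F_{s/\tau}.
\end{equation}
\end{proposition}

\begin{proof}
The expression $[A^+A^-h](x)$ is a linear combination of $h(x)$, $h(x^{1,2})$ and $h(x^{2,1})$. The last two have the coefficients
\[
b\tau^{x_1}(1-\tau^{x_1})(1-b\tau^{x_2})\qquad\text{and}\qquad \tau^{x_1+1}(1-b\tau^{x_1})(1-\tau^{x_2}),
\]
which are the rates \eqref{rates} multiplied by $X/\kappa$. Proposition \ref{prop:ladder} at $s=0$ gives $A^-1=1-X$ and $A^+1=1-b^2X$, so the three coefficients add up to $A^+A^-1=(1-\tau X)(1-b^2X)$. Therefore
\begin{equation}\label{fact}
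\kappa^{-1}X\caL_{1,2}=A^+A^--(1-\tau X)(1-b^2X).
\end{equation}
By \eqref{lad-}, and then by \eqref{lad+} at $s$ and at $s/\tau$,
\begin{align*}
A^+A^-F_s&=A^+F_{\tau s}-\tau XA^+F_s\\
&=(1-s)F_s-(b^2X-s/Y)F_{\tau s}-X(\tau-s)F_{s/\tau}+X(\tau b^2X-s/Y)F_s .
\end{align*}
Inserting this in \eqref{fact} and dividing by $X$ gives \eqref{heine}.
\end{proof}

\noindent\textbf{Conclusion of the proof of self-duality.}
The right-hand side of \eqref{heine} is symmetric in $x$ and $n$, and so is $F_s$. Thus for $L=2$, $i=1$ and every $s$,
\begin{equation}\label{bond}
[\caL_{i,i+1}F_s(\cdot,n)](x)=[\caL_{i,i+1}F_s(x,\cdot)](n).
\end{equation}
Now let $L$ and $i$ be arbitrary. In \eqref{F}, the factors at the sites $i$ and $i+1$ together form the two-site function with parameter $s_{i-1}$. A jump across this bond, in $x$ or in $n$, changes no $s_j$ with $j\ne i$. It therefore changes neither this parameter nor the remaining factors. So \eqref{bond} holds for every bond, and we may sum it over $i$.

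Finally, fix the values of $N(x)$ and $N(n)$, and let $Q$ and $Q'$ be the finite matrices of $\caL$ on the two corresponding sets of configurations. By \eqref{DF}, the corresponding block $D$ of $D_\alpha$ coincides with $F_s$ for a single value of $s$. Hence $QD=D(Q')^{\mathsf T}$, and so $e^{tQ}D=D(e^{tQ'})^{\mathsf T}$. This is the self-duality in Theorems \ref{thm:asep} and \ref{thm:asip}. \qed

\section{Proof of orthogonality}\label{sec:orth}

Fix $n,m\in\Omega_L$. By the symmetry of the scalar product we may assume $N(m)\le N(n)$. Recalling that $\gamma$ is a fixed multiple of $\alpha$, we define
\[
G(\gamma):=\gamma^{N(n)}\,\langle D_\alpha(\cdot,n),D_\alpha(\cdot,m)\rangle_{w_\alpha},\qquad\gamma\ne0 .
\]
We determine $G$ from a recursion and from its limit at $0$. For $\sigma=-1$ all sums in this section are finite. For $\sigma=+1$ the factor $\tau^{\binom{N(x)}2}$ in the weight allows us to rearrange them and to take the limit term by term, see Lemma \ref{lem:conv}.

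\begin{lemma}\label{lem:rec}
$G(\gamma)=(1+\gamma\tau^{-N(n)})\,G(\tau\gamma)$.
\end{lemma}

\begin{proof}
For $s=-Y/\gamma$, formula \eqref{DF} gives $F_{\tau s}=D_\alpha$ and $F_s=D_{\tau\alpha}$. So, for any dual configuration, the ladder relations become
\begin{equation}\label{ladD}
D_\alpha=(X+A^-)D_{\tau\alpha},\qquad (1+\gamma b^LX+\gamma A^+)D_\alpha=(\gamma+Y)D_{\tau\alpha}.
\end{equation}
The two operators in \eqref{ladD} are adjoint to each other. Indeed, \eqref{w} gives
\[
Xw_\alpha(x)=(1+\gamma b^LX)\,w_{\tau\alpha}(x),\qquad
(1-\tau^{x_i+1})\,w_\alpha(x+\delta_i)=\gamma b^{i-1}(1-b\tau^{x_i})\,w_{\tau\alpha}(x),
\]
where $w_\alpha=0$ outside $\Omega_L$. Replacing $x$ by $x+\delta_i$ in the $i$-th term of $A^-$, we obtain
\begin{equation}\label{adj}
\langle u,(X+A^-)v\rangle_{w_\alpha}=\langle(1+\gamma b^LX+\gamma A^+)u,v\rangle_{w_{\tau\alpha}} .
\end{equation}
Take $u=D_\alpha(\cdot,n)$ and $v=D_{\tau\alpha}(\cdot,m)$. By \eqref{ladD},
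\[
\langle D_\alpha(\cdot,n),D_\alpha(\cdot,m)\rangle_{w_\alpha}
=(\gamma+\tau^{N(n)})\,\langle D_{\tau\alpha}(\cdot,n),D_{\tau\alpha}(\cdot,m)\rangle_{w_{\tau\alpha}},
\]
and multiplication by $\gamma^{N(n)}$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:zero}
$\displaystyle\lim_{\gamma\to0}G(\gamma)=\delta_{n,m}\,\tau^{\binom{N(n)}2}\big/\nu(n)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{series}
G(\gamma)=\sum_{x\in\Omega_L}\nu(x)\,\tau^{\binom{N(x)}2}(-\gamma b^L\tau^{N(x)})_\infty\,
\big[\gamma^{N(n)}D_\alpha(x,n)\big]\big[\gamma^{N(x)}D_\alpha(x,m)\big].
\end{equation}
By \eqref{DF}, $D_\alpha(x,n)$ is a polynomial in $1/\gamma$ of degree at most $\sum_i\min(x_i,n_i)$. Hence both square brackets are polynomials in $\gamma$. At $\gamma=0$ the first vanishes unless $n_i\le x_i$ for all $i$, and the second vanishes unless $x_i\le m_i$ for all $i$. Since $N(m)\le N(n)$, a term can survive only if $n=x=m$. In that case each bracket tends to
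\[
\prod_{i=1}^L\frac{(\tau^{-n_i})_{n_i}^2}{(b)_{n_i}(\tau)_{n_i}}\Big(-b^{1-i}\,\tau^{N(n)+1-2N^-_{i-1}(n)}\Big)^{n_i}=\frac{(-1)^{N(n)}}{\nu(n)} .
\]
Here the powers of $\tau$ cancel because $(\tau^{-k})_k^2=\tau^{-k(k+1)}(\tau)_k^2$ and $\sum_in_i\big(n_i+2N^-_{i-1}(n)\big)=N(n)^2$. The surviving term is therefore $\nu(n)\,\tau^{\binom{N(n)}2}\,\nu(n)^{-2}$.
\end{proof}

\noindent\textbf{Conclusion of the proof of orthogonality.}
Iterating Lemma \ref{lem:rec} gives $G(\gamma)=(-\gamma\tau^{-N(n)})_k\,G(\tau^k\gamma)$ for every $k\in\N$. Letting $k\to\infty$ and using Lemma \ref{lem:zero}, we find
\begin{equation}\label{final}
\langle D_\alpha(\cdot,n),D_\alpha(\cdot,m)\rangle_{w_\alpha}
=\delta_{n,m}\,\frac{\tau^{\binom{N(n)}2}\,(-\gamma\tau^{-N(n)})_\infty}{\gamma^{N(n)}\,\nu(n)} .
\end{equation}
For $\alpha$ as in the theorems, \eqref{w} and \eqref{omega} show that the right-hand side is $\delta_{n,m}\,\caZ_\alpha\, g_\alpha(n)/\omega_\alpha(n)$. Dividing by $\caZ_\alpha$ gives \eqref{orth}. This completes the proof of Theorems \ref{thm:asep} and \ref{thm:asip}. \qed

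\begin{remark}
The case $n=m=0$ of \eqref{final} evaluates the normalizing constant: $\caZ_\alpha=(-\sigma\alpha q^{1+\sigma\theta})_\infty$ for every $L$. The case $L=1$ is the classical orthogonality of the $q$-Krawtchouk and $q$-Meixner polynomials, which is thus also a consequence of the argument.
\end{remark}

\section{Appendix}

\begin{lemma}\label{lem:conv}
Let $\sigma=+1$. The series in the proof of Lemma \ref{lem:rec} converge absolutely, and the terms of \eqref{series} have a summable bound that is uniform in $0<|\gamma|\le1$.
\end{lemma}

\begin{proof}
Say that a function of $x$ has \emph{exponential growth} if its absolute value is at most $C^{N(x)+1}$ for some $C$. Such a function is summable against $\tau^{\binom{N(x)}2}$, because at most $(M+1)^L$ configurations have $M$ particles.

Since $0<b<1$, we have $0<\nu(x)\le(\tau)_\infty^{-L}$ and $|(-\gamma b^L\tau^{N(x)})_\infty|\le(-|\gamma|)_\infty$, and the coefficients of $A^\pm$ lie in $[0,1]$. Next, $D_\alpha(x,n)$ is a polynomial in $1/\gamma$ of degree at most $N(n)$. By \eqref{F} and the bound $|(\tau^{-x_i})_k|\le\tau^{-kx_i}$, its coefficients are at most $C_n\tau^{-N(n)N(x)}$ in absolute value, with $C_n$ independent of $x$. The same holds with $m$ in place of $n$.

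For fixed $\gamma$, every summand in the proof of Lemma \ref{lem:rec} is therefore $\tau^{\binom{N(x)}2}$ times a function of exponential growth. The square brackets in \eqref{series} have the coefficients just estimated and contain no negative powers of $\gamma$. So they have exponential growth uniformly in $0<|\gamma|\le1$.
\end{proof}

\end{document}
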